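\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{An optimal and time-efficient quantum algorithm\\ for independence testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many purified quantum queries are needed to
decide whether a distribution on $[n]\times[m]$, $2\le m\le n$, equals the product of its
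marginals or is $\epsilon$-far from it in $\ell_1$. For $\epsilon$ below an absolute
constant the answer is
\[
\Theta\!\left(\min\left\{\frac{(nm)^{1/3}}{\epsilon^{4/3}},\frac{\sqrt{nm}}{\epsilon}\right\}
+\frac{\sqrt n}{\epsilon}\sqrt{\frac{\log m}{\log(m+n\epsilon^2)}}\right).
\]
The upper bound improves the recent tester of Xiong. It has no polylogarithmic overhead,
it lowers the term $\sqrt n/\epsilon$, and with quantum random-access gates it uses nearly
as few gates as queries. The tester reads an imbalance of sign agreements from the spectrum
of a driven oscillator. The lower bound controls the second derivatives of the acceptance
probability on rows whose masses differ by powers of $m$. The same formula governs mutual
independence of any number of labels.
\end{abstract}

\section{Introduction}
Draw independent samples $(I_1,J_1)$ and $(I_2,J_2)$ from a distribution $p=(p_{ij})$ on
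$[n]\times[m]$, where $[k]=\{1,\dots,k\}$. The crossed pair $(I_1,J_2)$ has law
$p_I\times p_J$, the product of the row and column marginals. It is distributed like
$(I_1,J_1)$ exactly when the two labels are independent. Independence testing, introduced by
Batu et al.~\cite{batu}, asks us to tell this situation from one in which
$\|p-p_I\times p_J\|_1\ge\epsilon$.

Xiong~\cite{xiong} recently gave a quantum tester that makes
\begin{equation}\label{eq:xiong}
\widetilde O\!\left(\max\left\{\frac{\sqrt n}{\epsilon},
\min\left(\frac{(nm)^{1/3}}{\epsilon^{4/3}},\frac{\sqrt{nm}}{\epsilon}\right)\right\}\right)
\end{equation}
queries. This bound hides polylogarithmic factors and comes without a lower bound. The
tester is built from a dual adversary witness, so its number of gates is not controlled. We
settle all three points. The true complexity is in general smaller than \eqref{eq:xiong}
with the tilde erased, by an amount that depends on a logarithm to the base $m$.

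\subsection{Main results}
We use the access model of Gily\'en and Li~\cite{gl}.

\begin{definition}[Purified quantum query-access]
An oracle for $p$ is a unitary $U_p$ with
$U_p\ket0=\sum_{i,j}\sqrt{p_{ij}}\ket i\ket j\ket{\phi_{ij}}$, where the unknown states
$\ket{\phi_{ij}}$ are orthonormal. A query is one use of $U_p$ or $U_p^\dagger$, possibly
controlled. A tester must accept when $p=p_I\times p_J$ and reject when
$\|p-p_I\times p_J\|_1\ge\epsilon$, with probability at least $2/3$ for every such oracle.
\end{definition}

Gate counts refer to one- and two-qubit gates and random-access gates, which swap a work
qubit with an addressed memory qubit~\cite{blps}. Define
\[
\Q(n,m,\epsilon)=\min\left\{\frac{(nm)^{1/3}}{\epsilon^{4/3}},\frac{\sqrt{nm}}{\epsilon}\right\}
+\frac{\sqrt n}{\epsilon\sqrt{\log_m(m+n\epsilon^2)}} .
\]

\begin{theorem}\label{thm:main}
Let $2\le m\le n$ and $0<\epsilon\le1$, and write $\Q=\Q(n,m,\epsilon)$.
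\begin{enumerate}
\item[(a)] There is a tester with $O(\Q)$ queries. If $U_p$ acts on $a$ qubits, it uses
$\Q\cdot\mathrm{poly}(a,\log(n/\epsilon))$ other gates.
\item[(b)] There is an absolute constant $\epsilon_0>0$ such that, for
$\epsilon\le\epsilon_0$, every tester makes $\Omega(\Q)$ queries.
\end{enumerate}
\end{theorem}

At fixed $\epsilon\le\epsilon_0$ the complexity is $\Theta(\sqrt{n\log m/\log n})$ for
$m\le\sqrt n$ and $\Theta((nm)^{1/3})$ for $m\ge\sqrt n$. Thus $o(\sqrt n)$ queries suffice
precisely when $m=n^{o(1)}$. Table~\ref{tab:bounds} lists the earlier bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Tester & Resource & General bound & $m=n$ & $m=2^{\sqrt{\log n}}$\\
\midrule
Diakonikolas and Kane~\cite{dk} & Samples &
$\Theta(n^{2/3}m^{1/3}/\epsilon^{4/3}+\sqrt{nm}/\epsilon^2)$ & $\Theta(n)$ & $\Theta(n^{2/3}m^{1/3})$\\
Luo, Wang, and Li~\cite{lwl} & Queries & $O(\sqrt{nm}/\epsilon)$ & $O(n)$ & $O(\sqrt{nm})$\\
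Xiong~\cite{xiong} & Queries & \eqref{eq:xiong} & $\widetilde O(n^{2/3})$ & $\widetilde O(\sqrt n)$\\
Theorem~\ref{thm:main} & Queries & $\Theta(\Q)$ & $\Theta(n^{2/3})$ & $\Theta(\sqrt n/\log^{1/4}n)$\\
\bottomrule
\end{tabular}
\caption{Bounds for independence testing. The last two columns take $\epsilon$ to be a small constant.}
\label{tab:bounds}
\end{table}

\begin{corollary}\label{cor:many}
Let $k\ge2$, $n_1\ge\dots\ge n_k\ge2$, and $\epsilon\le\epsilon_0$. Deciding whether a
distribution on $[n_1]\times\dots\times[n_k]$ equals the product of its $k$ marginals or is
$\epsilon$-far from it takes $\Theta(\Q(n_1,n_2\cdots n_k,\epsilon))$ queries, with
constants independent of $k$.
\end{corollary}

\subsection{Techniques}
The statistic we test is adapted from Xiong~\cite{xiong}. Samples from $p$ and from
$p_I\times p_J$ carry opposite signs, and a table keeps the first sign seen in each cell.
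Under independence a new sample is as likely to agree with the table as to disagree. Cells
in frequent rows or columns add noise, so they receive a small weight, which depends on the
unknown marginals. The task is then to detect a difference of order one between two large
weighted counts.

Our counting method is different. We treat new samples as bosonic particles. A linear
constraint on each particle produces the weight $x/(x+y)$ in a row of mass $y$, and one
fresh sample checks this constraint for all particles at once. Agreeing particles get
frequency $+1$ and disagreeing ones get frequency $-1$. When the system is driven, its
spectrum is the set of integers shifted by the difference of the counts. This is the
mechanism of the M{\o}lmer--S{\o}rensen gate~\cite{ms}. One singular value test on an
explicit matrix detects the shift. It replaces the gapped group testing~\cite{abrw} and the
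binary search of~\cite{xiong}.

To go below $\sqrt n/\epsilon$, we remove rows of mass above $mx$ from the table by quantum
search and apply the weight at scale $x$. The cost is then governed by the total mass of the
rows between $x$ and $mx$. There are about $\log_m(n\epsilon^2)$ admissible windows of this
kind, and a random one holds little mass.

For the lower bound we give the amplitudes random phases and add noise to the light rows.
The effect of the noise is a sum of second derivatives of the acceptance probability. We
express it through the Fourier modes of the algorithm's state and then cancel its main part
with a skew-adjoint operator that moves a row between masses $m^l/n$ and $m^{l+1}/n$. Steps
as long as a factor $m$ are affordable because two samples from one row share a cell with
probability only about $1/m$.

\subsection{Related works}
Following~\cite{batu}, Acharya, Daskalakis, and Kamath~\cite{adk} settled the classical
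problem on square domains, and Diakonikolas and Kane~\cite{dk} settled it in general. We use
the label splitting of~\cite{dk}.

Quantum distribution testing goes back to Bravyi, Harrow, and Hassidim~\cite{bhh} and
Chakraborty et al.~\cite{cfmw}. Gily\'en and Li~\cite{gl} reduced independence to closeness,
and Luo, Wang, and Li~\cite{lwl} tested closeness on $D$ outcomes with $O(\sqrt D/\epsilon)$
queries. Canonne, Kothari, and O'Donnell~\cite{cko} tested uniformity with
$O(\min\{D^{1/3}/\epsilon^{4/3},\sqrt D/\epsilon\})$ queries by preparing a table from
samples and estimating a mean against it. The first term of $\Q$ has this form. The second
term is the price of not knowing the marginals. The closest work is~\cite{xiong}. Besides the
signed table, we take from it the use of virtual lists and the moment argument for the
signal in Subsection~\ref{sub:correct}.

Sample-to-query lifting (see~\cite{cwz}) gives a lower bound equal to the square root of the
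classical sample complexity, which is polynomially below $\Q$ at fixed $\epsilon$. Our
potentials on Fourier modes are in the spirit of the recording method~\cite{zhandry,lz}.
Kayal et al.~\cite{kmss} also interpolate continuously between hard inputs, in combination
with the polynomial method, for symmetric properties of functions.

\subsection{Organization}
Section~\ref{sec:tester} describes the tester and Section~\ref{sec:analysis} proves
Theorem~\ref{thm:main}(a). Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(b), and
Section~\ref{sec:many} proves Corollary~\ref{cor:many}.

\section{The Independence Tester}\label{sec:tester}
Put $D=nm$ and $d=\epsilon^{-2}$. If $d\ge D$, then $\Q=\Theta(\sqrt D/\epsilon)$, and we run
the closeness tester of~\cite{lwl} on $p$ and $p_I\times p_J$. It applies amplitude estimation
to a small circuit with $O(1)$ queries, so it also meets the gate bound. From now on $d<D$. Set
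\[
L=\left\lfloor\tfrac16\log_m\frac nd\right\rfloor,\qquad
T=\begin{cases}\lceil\max\{(Dd^2)^{1/3},\sqrt{nd}\}\rceil,&L\le0,\\
\lceil\sqrt{nd/L}\rceil,&L\ge1.\end{cases}
\]
In both cases $T=O(\Q)$. Algorithm~\ref{alg} uses absolute constants $C_0$, $M$, and $c_1$,
which are fixed in Subsection~\ref{sub:correct}.

\begin{algorithm}[ht]
\small\DontPrintSemicolon
\caption{Independence tester for $d<D$}\label{alg}
\For{a constant number of independent rounds}{
Split the rows using $\min\{n,T\}$ samples and the columns using $\min\{m,T\}$ further samples\;
\eIf{$L\le0$}{
Filter the rows at scale $x_I=1/n$ if $n>T$, and the columns at scale $x_J=1/m$ if $m>T$\;
$h\gets T$,\quad $N_J\gets Md$,\quad $N_I\gets Md\max\{1,m/T\}$\;
Build one table from $h$ signed samples\;
}{
Draw $l$ uniformly from $\{L,\dots,2L-1\}$. Filter only the rows, at scale $x_I=x=m^l/n$\;
$h\gets\lceil dm^{l+1}\rceil$,\quad $N_I\gets N_J\gets Mh/(mL)$\;
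Build a table from $h$ signed samples and prune it\;
Build a second table from $\lceil h/L\rceil$ signed samples and leave it unpruned\;
}
Run \textsc{Count} on each table with $\beta=C_0dD/h$. The round fails if a run rejects\;
}
Reject if more than a $3c_1/4$ fraction of the rounds fail. Otherwise accept\;
\end{algorithm}

If $L\le0$, then $d\le T\le D$. If $L\ge1$, then $m^{3L}\le\sqrt{n/d}$, which gives
\begin{equation}\label{eq:params}
L\le m^l,\qquad dL\le h\le T\le m/x,\qquad m\le T\le n,\qquad mx\le\tfrac12 .
\end{equation}

\subsection{Flattening the marginal distributions}
A label that occurs $X$ times among the $s$ samples drawn for its axis is split into $1+X$
copies. Each later sample chooses a row copy and a column copy independently and uniformly.
Let $\tilde p$ be the refined distribution. Its marginals are $r=(r_i)$ and $c=(c_j)$, and its
cells are written $z=(i,j)$. Put
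\[
\tilde q=r\times c,\qquad w=(\tilde p+\tilde q)/2,\qquad \rho=\tilde p-\tilde q .
\]
There are at most $2n$ rows and $2m$ columns, the marginals of $w$ are $r$ and $c$, and
$\|\rho\|_1=\|p-p_I\times p_J\|_1$. For $X\sim\mathrm{Bin}(s,y)$ we have
$\E[y/(1+X)]\le1/s$. Hence the mass of a copy of any given label has expectation at most
$1/s$. In particular,
\begin{equation}\label{eq:flat}
\E\|r\|_2^2\le1/\min\{n,T\},\qquad \E\|c\|_2^2\le1/\min\{m,T\}.
\end{equation}
The row split and the column split are independent.

\subsection{Preliminary samples and pruning}
A signed sample is a cell from $\tilde p$ with sign $\sigma=+1$, or a cell from $\tilde q$ with
sign $\sigma=-1$, each with probability $1/2$. The cell has law $w$. Given the cell $z$, the
sign has mean $\rho_z/(2w_z)$. A table consists of the set $\cS$ of observed cells and the
first sign $G(z)$ observed in each.

Pruning uses a virtual list of $\ell=\lfloor1/(mx)\rfloor$ independent samples from $r$. As
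in~\cite{xiong,cmsz}, each address has a private register. A read prepares a purified sample
there, adds its label to the answer register, and undoes the preparation. In the basis of the
prepared entries, all reads commute with measuring the labels. The algorithm therefore sees
one fixed random list, at $O(1)$ queries per read.

We repeatedly run the search of Boyer et al.~\cite{bbht} for an address whose entry is a row
still present in $\cS$, and we delete all cells of the row that is found. We stop after $MT$
reads. Let $\cS^*$ be the set that would remain if every listed row were deleted. We always
have $\cS\supseteq\cS^*$, and we call the pruning \emph{complete} if $\cS=\cS^*$. Pruning never
looks at the signs.

\subsection{Counting sign agreements}
Put $g_I(i)=x_I/(x_I+r_i)$ if the rows are filtered, and $g_I=1$ otherwise. Define $g_J$ from
$x_J$ and $c$ in the same way, and let $F_z=g_I(i)g_J(j)$. The weighted excess of agreements
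and its two budgets are
\[
Y=\frac\beta2\sum_{z\in\cS}G(z)F_z\rho_z,\qquad
\nu_I=\beta\sum_{z\in\cS}w_zg_I(i),\qquad
\nu_J=\beta\sum_{z\in\cS}w_zF_z .
\]

\begin{lemma}\label{lem:count}
Fix a split, a table, scales $x_A\in(0,1]$ for the filtered axes $A\in\{I,J\}$, and numbers
$\beta>0$ and $N_I\ge N_J\ge1$. Let
\[
\lambda=N_J+\sqrt{\beta N_J}+\sum_{A\ \mathrm{filtered}}
\sqrt{N_A\,(x_A^{-1}+N_J)\,(1+\min\{\beta x_A,N_J\})}.
\]
For every constant $0<\delta<1/10$ there is a procedure \textsc{Count} with $O(\lambda)$
queries and the following guarantees. If $Y=0$, $\nu_I\le N_I$, and $\nu_J\le N_J$, it accepts
with probability at least $1-\delta$. If $|Y|\ge1$, it rejects with probability at least
$1/5$, whatever the values of $\nu_I$ and $\nu_J$.
\end{lemma}

The proof is in Subsection~\ref{sub:queries}.

\subsection{Decision rule}
We show that a round fails with probability at most $c_1/2$ under independence and at least
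$c_1$ under the alternative. A constant number of rounds and the threshold $3c_1/4$ then give
success probability $2/3$.

\section{Analysis of the Independence Tester}\label{sec:analysis}
\subsection{Correctness}\label{sub:correct}
\emph{The mass of the window.} Suppose $L\ge1$, and put
\[
\varphi(y)=\min\{y/x,\,1,\,\sqrt{mx/y}\},\qquad \mu=\sum_i r_i\varphi(r_i).
\]
For fixed $y$, the sum of $\varphi(y)$ over all $l$ is $O(1)$. Indeed, at most two values of $l$
have $x\le y\le mx$, and the other terms form two geometric series. The split does not depend
on $l$, so
\begin{equation}\label{eq:window}
\E[\mu\mid\text{split}]=O(1/L).
\end{equation}

\emph{Completeness of pruning.} Let $O_i$ count the occurrences of table row $i$ in the list,
and suppose $k_u$ table rows have $2^u\le O_i<2^{u+1}$. With $t\ge1$ marked addresses, the
search of~\cite{bbht} finds one after $O(\sqrt{\ell/t})$ expected reads. A search that removes
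a row of class $u$, at a time when $k$ rows of that class remain, has $t\ge k2^u$. Given the
table and the list, the expected number of reads needed for completeness is therefore
\[
O\Big(\sqrt\ell\sum_{u\ge0}\sqrt{k_u2^{-u}}\Big)
=O\Big(\Big(\ell\sum_{i:\,O_i>0}O_i^{-1/2}\Big)^{1/2}\Big),
\]
by the Cauchy--Schwarz inequality. Row $i$ enters the table with probability at most $hr_i$, and
\[
\E[O_i^{-1/2};\,O_i>0]\le\min\{\ell r_i,\sqrt{2/(\ell r_i)}\}=O(\varphi(r_i)).
\]
Since $\ell h\le2nd$, Jensen's inequality and \eqref{eq:window} bound the overall expectation
by $O(\sqrt{nd/L})=O(T)$. Pruning is thus complete with probability $1-O(1/M)$.

\emph{Independent inputs.} Here $Y=0$ and $w_z=r_ic_j$. A cell enters a table of $h$ samples
with probability at most $hw_z$, and $\beta h=C_0dD$.

Suppose $L\le0$. For filtered rows, $\sum_ir_i^2g_I(i)\le1/n$. For unfiltered rows the same
bound holds in expectation by \eqref{eq:flat}. The columns are treated in the same way. Hence
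$\E\nu_J\le C_0d$ and $\E\nu_I\le C_0d\max\{1,m/T\}$.

Suppose $L\ge1$, so that $\nu_I=\nu_J$. Row $i$ survives complete pruning with probability at
most $e^{-\ell r_i}$, and $r_ig_I(i)e^{-\ell r_i}=O(x\varphi(r_i))$. By \eqref{eq:flat} and
\eqref{eq:window}, the value of $\nu_J$ for $\cS^*$ satisfies
\[
\E\big[\nu_J/(C_0dnx)\big]=O\big(\E[m\|c\|_2^2\,\mu]\big)=O(1/L).
\]
For the second table the same bound follows from its size and $r_ig_I(i)\le x$. Also
$dnx/L\le N_J/M$.

In all cases Markov's inequality shows that the budgets hold with probability $1-O(C_0/M)$. A
round fails with probability $O(C_0/M+\delta)$.

\emph{Dependent inputs.} Let $V(\cS)=\sum_{z\in\cS}F_z\rho_z^2/w_z$, omitting cells with
$w_z=0$. Fix the split and the filters. Let $\mathcal R$ be a set of cells with
$\sum_{z\in\mathcal R}|\rho_z|\ge\epsilon/2$, and let $\cS_0$ be the cells seen in $h'\ge d$
signed samples. We claim that with probability at least $1/40$,
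\begin{equation}\label{eq:signal}
V(\cS_0\cap\mathcal R)\ge\frac{h'\epsilon^2}{640\,\Delta},\qquad\text{where}\quad
\Delta=\sum_{z\in\mathcal R}\frac{1+h'w_z}{F_z}.
\end{equation}
Let $K_z$ count the samples at $z$. Put $X=\sum_{\mathcal R}K_z|\rho_z|/w_z$ and
$X'=\sum_{\mathcal R}K_z^2/(w_zF_z)$. The variable $X$ is a sum of independent terms in $[0,2]$,
with mean at least $h'\epsilon/2\ge1/2$. Thus $\E X^2\le5(\E X)^2$, and the Paley--Zygmund
inequality gives $X\ge h'\epsilon/4$ with probability at least $1/20$. Since
$\E X'\le h'\Delta$, we have $X'\le40h'\Delta$ except with probability $1/40$. The
Cauchy--Schwarz inequality gives $V(\cS_0\cap\mathcal R)\ge X^2/X'$, which proves the claim.

If $L\le0$, let $\mathcal R$ contain all cells. Then $\sum_z1/F_z\le9D$. The two splits are
independent, and a filtered axis is split with $T$ samples, so
$\E\sum_zw_z/F_z\le(1+n/T)(1+m/T)$. Hence $\E\Delta\le13D$.

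If $L\ge1$, call row $i$ light if $r_i\le mx$ and heavy otherwise. By \eqref{eq:params} and
\eqref{eq:flat}, for any $h'\le h$ we have $h'\,\E\sum_zw_z/F_z\le T+1/x\le2m/x$. There are at
most $1/(mx)$ heavy rows. It follows that $\E\Delta\le8D$ for the cells in light rows and
$\E\Delta\le5m/x$ for the cells in heavy rows. With probability at least $1/2$, both values are
within four times these bounds. One of the two classes carries discrepancy at least $\epsilon/2$.
\begin{itemize}
\item If it is the heavy class, apply \eqref{eq:signal} to the second table. The resulting bound
is $\Omega(h\epsilon^2x/(Lm))$, which is $\Omega(h\epsilon^2/D)$ because $nx\ge L$.
\item If it is the light class, apply \eqref{eq:signal} to the first table. A light row avoids
the list with probability at least $(1-mx)^{1/(mx)}\ge1/4$. So $\cS^*$ retains at least a
quarter of $V(\cS_0\cap\mathcal R)$ in expectation, and at least an eighth with probability at
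least $1/7$.
\end{itemize}
In every case, with probability bounded below by an absolute constant, some table has
$V(\cS)\ge c_2h\epsilon^2/D$ for an absolute $c_2>0$. Take $C_0=8/c_2$.

Condition on everything except the signs. Then $Y=\sum_zY_z$ has mean $\beta V(\cS)/4\ge2$. The
summands are independent, have nonnegative means, and have deterministic squares. As observed
in~\cite{xiong}, this implies $\E Y^4\le3(\E Y^2)^2$. Indeed, the expectation of any product
of four summands equals $\E[Y_{z_1}Y_{z_2}]\,\E[Y_{z_3}Y_{z_4}]$ for one of the three pairings,
and all pairings are nonnegative. The Paley--Zygmund inequality for $Y^2$ gives $|Y|\ge1$ with
probability at least $3/16$. By Lemma~\ref{lem:count}, the round fails with probability at
least an absolute constant $c_1$ that does not depend on $M$ or $\delta$. We finally choose $M$
large and $\delta$ small, so that the failure probability under independence is at most $c_1/2$.

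\subsection{Query Complexity}\label{sub:queries}
Splitting, sampling, and pruning cost $O(T)$ queries. We check that $\lambda=O(T)$.

If $L\ge1$, then $N_I=N_J=O(T)$, $\beta x\le C_0$, and $N_J/x=O(nd/L)$. These bounds cover every
term of $\lambda$.

If $L\le0$, then $N_J=O(d)=O(T)$ and $\beta N_J=O(Dd^2/T)=O(T^2)$. A filtered axis has
$1/x_A>T\ge d$. If $N_A=N_J$, the square of its term in $\lambda$ is
$O(N_J(1/x_A+\beta))=O(nd+T^2)$. The remaining case is the row axis when $m>T$. There the square
is $O(N_InN_J)=O(Dd^2/T)$.

It remains to prove Lemma~\ref{lem:count}. A block-encoding of $\cA$ with normalization
$\lambda$ is a circuit that applies $\cA/\lambda$ when its ancillas start and end in zero. For a
constant number of summands or blocks, normalizations add~\cite{gslw}. The next lemma is a form
of the effective spectral gap argument of~\cite{lmrss}.

\begin{lemma}\label{lem:range}
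Let $\delta_0=10^{-4}$. Suppose a matrix $\cA$ and a column vector $\tau$ have block-encodings
with normalization $O(\lambda)$, where $\lambda\ge1$. With $O(\lambda)$ uses of them one can
distinguish the following cases with any prescribed constant error.
\begin{enumerate}
\item[(i)] Some $u$ with $\|u\|\le10$ has $\|\cA u-\tau\|\le\delta_0$.
\item[(ii)] Some $v$ with $\|v\|\le10$ has $\|\cA^*v\|\le\delta_0$ and
$|\langle\tau,v\rangle|\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=(-\tau\ \ \cA)$, $e=(1,0)$, and $\theta=10^{-3}$. Let $\Pi_\theta$ project onto the right
singular vectors of $B$ with singular value at most $\theta$, including the kernel. In case (i),
pairing $e$ with $(1,u)$ gives $1\le11\|\Pi_\theta e\|+\delta_0/\theta$, so
$\|\Pi_\theta e\|>0.08$. In case (ii), $B^*v=-\langle\tau,v\rangle e+(0,\cA^*v)$ gives
$\frac12\|\Pi_{2\theta}e\|\le20\theta+\delta_0$, so $\|\Pi_{2\theta}e\|<0.05$. Singular value
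estimation to error $\theta/3$, with any constant failure probability, takes $O(\lambda)$
uses~\cite{gslw}. A constant number of runs on $e$ separates the two cases.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Terms that belong to an unfiltered axis are omitted throughout.

\emph{One particle.} Let $\chi$ be a purified signed sample and $\psi$ a purified sample from
$\tilde p$. Each takes $O(1)$ queries to prepare. A particle consists of a register for $\chi$
and one certificate register for each filtered axis. A certificate is either empty, written
$\bot$, or holds a vector $y$ from the space of $\psi$. Let $\mathcal K$ be the space of one
particle. The labels of a particle are those of its $\chi$ register. Define
\[
b=\sqrt\beta\,P_{\cS}\chi\otimes\bot\otimes\bot ,
\]
where $P_{\cS}$ projects onto the cells in $\cS$. Let $\Sigma$ multiply by $G(z)\sigma$ on
$\cS$ and by $1$ elsewhere.

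For a label $i$ on axis $A$, let $\kappa_{A,i}$ be $x_A^{-1/2}$ times the component of $\psi$
with that label. Then $g=g_A(i)$ equals $1/(1+\|\kappa_{A,i}\|^2)$. On particles with label $i$,
let $C_A$ act on certificate $A$ by
\[
C_A\bot=\kappa_{A,i},\qquad C_Ay=-y .
\]
The operator $C_A$ preserves both labels and commutes with $\Sigma$. We have
\[
\bot=g(\bot+\kappa_{A,i})+C_A^*(g\kappa_{A,i}).
\]
The first summand lies in $\ker C_A$ and has squared norm $g$, and $\|g\kappa_{A,i}\|^2\le g$.
Apply this identity to the row certificate of $b$, and then to the column certificate of the
first summand. We obtain
\begin{equation}\label{eq:decomp}
b=\alpha+\sum_AC_A^*\eta_A,\qquad C_A\alpha=0,\qquad \|\alpha\|^2=\nu_J,\qquad
\langle\alpha,\Sigma\alpha\rangle=Y,\qquad \|\eta_A\|^2\le\nu_A .
\end{equation}
The component of $\alpha$ with a given label on axis $A$ has squared norm at most
$\min\{\beta x_A,\nu_J\}$, because $r_ig_I(i)\le x_I$ and $c_jg_J(j)\le x_J$. The vector $b$ has a
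block-encoding with normalization $\sqrt\beta$. The operator $C_A$ has one with normalization
$1+x_A^{-1/2}$: for its first part we prepare $\psi$, compare labels, and move the sample into
the empty certificate.

\emph{Checking the budgets.} Apply Lemma~\ref{lem:range} with $\tau=\delta_0b/\sqrt{N_J}$ and with
the row of blocks $\cA=(\sqrt{N_A/N_J}\,C_A^*)_A$. If both budgets hold, then
$u=(\delta_0\eta_A/\sqrt{N_A})_A$ satisfies (i). If $\nu_J\ge N_J/\delta_0^2$, then
$v=\alpha/\|\alpha\|$ satisfies (ii). We reject on answer (ii). The same test without the column
filter, and with $N_I$ in place of $N_J$, checks $\nu_I$. Both tests cost $O(\lambda)$. After
multiplying $N_I$ and $N_J$ by $\delta_0^{-2}$, we may assume $\nu_A\le N_A$ in the rest of the
proof.

Next multiply $\beta$ by a uniform number in $[0,1]$. The budgets still hold, and a zero $Y$
stays zero. If $|Y|\ge1$, the new $Y$ is at distance at least $1/4$ from $\mathbb Z$ with
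probability at least $1/4$. It suffices to distinguish this event from $Y=0$ with small
constant error.

\emph{The oscillator.} Consider the bosonic Fock space over $\mathcal K$, with vacuum $\Omega$.
Let $a_\xi$ annihilate the computational basis state $\xi$ of $\mathcal K$, and put
$a(f)=\sum_\xi\bar f_\xi a_\xi$. Define
\[
\widehat\Sigma=\sum_\xi\Sigma_{\xi\xi}a_\xi^\dagger a_\xi,\qquad
H_f=\widehat\Sigma-a^\dagger(\Sigma f)-a(\Sigma f).
\]
Completing the square gives
$H_\alpha=\sum_\xi\Sigma_{\xi\xi}(a_\xi-\alpha_\xi)^\dagger(a_\xi-\alpha_\xi)-Y$, so the spectrum
of $H_\alpha$ lies in $\mathbb Z-Y$. Up to a phase, $\Psi(s)=e^{-isH_\alpha}\Omega$ is the
coherent state with amplitude $(1-e^{-is\Sigma})\alpha$, and
\[
\Psi(2\pi)=e^{2\pi iY}\Omega .
\]
This amplitude lies in every $\ker C_A$. The number of particles in $\Psi(s)$ is Poisson with
mean at most $4N_J$. The number $\hat n_{A,i}$ of particles with label $i$ on axis $A$ has mean at
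most $4\min\{\beta x_A,N_J\}$.

\emph{The constraints.} We can prepare $b$ but not $\alpha$, so we work with $H_b$ and impose the
constraints. Let $P$ project onto at most $\bar N=\lceil C_1N_J\rceil$ particles, for a large
constant $C_1$. Writing $i(\xi)$ for the label of $\xi$ on axis $A$, define
\[
H=PH_bP,\qquad
\widehat C_A=\sum_\xi C_A\ket\xi\otimes a_\xi\,\hat n_{A,i(\xi)}^{-1/2}P,\qquad
\Xi_A(s)=\sum_i\Sigma\eta_{A,i}\otimes(\hat n_{A,i}+1)^{1/2}P\Psi(s).
\]
Here $\eta_{A,i}$ is the component of $\eta_A$ with label $i$, and $0^{-1/2}$ is read as $0$. A
coherent state is an eigenvector of every $a_\xi$. Hence $\widehat C_AP\Psi(s)=0$ and
$a(\Sigma(b-\alpha))P\Psi(s)=0$. Directly from the definitions,
\[
\widehat C_A^*\Xi_A(s)=Pa^\dagger(\Sigma C_A^*\eta_A)P\Psi(s),\qquad
\|\Xi_A(s)\|^2\le\ell_A^2:=N_A(1+4\min\{\beta x_A,N_J\}).
\]
Together with \eqref{eq:decomp}, this gives
\begin{equation}\label{eq:motion}
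HP\Psi(s)+\sum_A\widehat C_A^*\Xi_A(s)=PH_\alpha P\Psi(s)=iP\Psi'(s)+\mathrm{err}(s),
\end{equation}
where $\mathrm{err}(s)=Pa(\Sigma\alpha)(1-P)\Psi(s)$. By the Poisson tail bound,
$\|\mathrm{err}(s)\|^2\le N_J(\bar N+1)(4eN_J/\bar N)^{\bar N}$. We choose $C_1$ so that this is at
most $(\delta_0/5)^2$ for all $N_J\ge1$.

\emph{The witness.} Add a register with basis $\ket k$, where $|k|\le k_0=\lceil2\sqrt{N_J}\rceil$,
and let $\hat k\ket k=k\ket k$. For a vector function $f$ put
\[
[f]=\sum_k\ket k\otimes\frac1{2\pi}\int_0^{2\pi}e^{iks}f(s)\,ds .
\]
Bessel's inequality gives $\|[f]\|\le\max_s\|f(s)\|$. Define
\[
\cA=\begin{pmatrix}H-\hat k&\ell_I\widehat C_I^*&\ell_J\widehat C_J^*\\
\ell_I\widehat C_I&0&0\\ \ell_J\widehat C_J&0&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}\sum_k\ket k\otimes\Omega\\0\\0\end{pmatrix},\qquad
W=\begin{pmatrix}[P\Psi]\\ [\Xi_I]/\ell_I\\ [\Xi_J]/\ell_J\end{pmatrix}.
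\]
Then $\cA$ is Hermitian and $\|W\|\le\sqrt3$. Integrating \eqref{eq:motion} by parts yields
\[
\|\cA W-\gamma\tau\|\le\delta_0/5,\qquad \gamma=\frac{i}{2\pi}(e^{2\pi iY}-1).
\]
If $Y$ is at distance at least $1/4$ from $\mathbb Z$, then $|\gamma|>1/5$, and $u=W/\gamma$
satisfies case (i) of Lemma~\ref{lem:range}. If $Y=0$, then $\gamma=0$, and the $k$th component of
$[\Psi]$ is the projection of $\Omega$ onto the eigenvalue $k$ of $H_\alpha$. So
$\langle\tau,W\rangle$ is the spectral weight of $\Omega$ on $[-k_0,k_0]$. By Chebyshev's
inequality this weight is at least $1-\|H_\alpha\Omega\|^2/k_0^2\ge3/4$, since
$\|H_\alpha\Omega\|^2=\nu_J$. Thus $v=W$ satisfies case (ii). We reject on answer (i).

\emph{The block-encoding.} On a state with occupation numbers $\mathbf n\neq0$, the isometry
\[
\ket{\mathbf n}\longmapsto\sum_\xi\sqrt{n_\xi/|\mathbf n|}\,\ket\xi\ket{\mathbf n-e_\xi}
\]
removes a random particle and uses no query. Precede it by multiplication with
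$\sqrt{|\mathbf n|}$, and project the removed particle onto $\Sigma b$. This block-encodes
$a(\Sigma b)P$ with normalization $\sqrt{\beta\bar N}$. The part $y\mapsto-y$ of $\widehat C_A$ is
obtained from the same removal, followed by a diagonal contraction, with normalization
$\sqrt{\bar N}$.

For the part $\bot\mapsto\kappa_{A,i}$, prepare $\psi$ and let $i$ be its label on axis $A$.
Coherently remove a random particle \emph{among those with label $i$}, if there is one. This
operation is exactly $\sum_{\xi:\,i(\xi)=i}\ket\xi\otimes a_\xi\hat n_{A,i}^{-1/2}$. Require the
certificate to be empty and move the sample into it. The normalization is $x_A^{-1/2}$, with no
factor for the number of particles.

The remaining terms of $\cA$ are diagonal. Altogether $\cA$ and $\tau$ have block-encodings with
$O(1)$ queries and normalization
\[
O\Big(\bar N+\sqrt{\beta\bar N}+\sum_A\ell_A\big(x_A^{-1/2}+\sqrt{\bar N}\big)\Big)=O(\lambda).
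\]
Lemma~\ref{lem:range} completes the proof.
\end{proof}

\subsection{Gate Complexity}
A basis state $\xi$ of a particle is a string of $O(a+\log n)$ bits. Store the occupation numbers
at the leaves of a complete binary tree indexed by these strings, with the row label first. Each
node stores the sum of its leaves. Keep a second such tree with the column label first. This
representation depends only on $\mathbf n$, and the vacuum is the all-zero memory.

To remove a random particle, descend a tree and prepare each bit of $\xi$ by a rotation computed
from the two counts below the current node, as in~\cite{gr}. Then decrement the counts along the
two paths to $\xi$. To remove a particle with a given label, start at the node of that label. All
diagonal factors are functions of counts stored in the trees or of one further counter for
$\widehat\Sigma$.

The split, the table, and the deleted rows are dictionaries with $O(T)$ entries. The private
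registers of the virtual list are kept in memory. Compute all rotations to precision $o(1/T)$ per
step. Each use of a block-encoding and each list read then takes
$\mathrm{poly}(a,\log(n/\epsilon))$ gates.

The trees occupy an exponentially large but sparse memory. Buhrman et al.~\cite[Theorem~1]{blps}
show that an algorithm with $t$ gates and $S$ memory qubits, at most $s$ of which are nonzero at
any time, can be simulated to error $\delta$ with $O(t\log(t/\delta)\log S)$ gates and
$O(s\log S)$ qubits. The simulation changes only the memory accesses. Here $s\le t$, because the
memory starts at zero, and $\log S=\mathrm{poly}(a,\log(n/\epsilon))$. This proves
Theorem~\ref{thm:main}(a).

\section{The Lower Bound}\label{sec:lower}
In this section $T$ is the number of queries of an arbitrary tester, $D=nm$, and the other symbols
are defined afresh. We allow any $n\ge1$ and $m\ge2$ and use the $n+1$ rows $0,\dots,n$. The extra
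row changes $\Q$ only by a constant factor.

\subsection{Hard instances}\label{sub:hard}
Let $\ket o$ be the uniform superposition over the cells of row $0$. For $v\in\mathbb C^{[n]\times[m]}$
put
\[
H=\ket v\bra o+\ket o\bra v,\qquad U=(1-iH)(1+iH)^{-1},\qquad
U\ket o=\frac{(1-\|v\|^2)\ket o-2i\ket v}{1+\|v\|^2}.
\]
The oracle maps $\ket0$ to $\ket o$ by a fixed unitary, applies $U$, and copies the cell into the
auxiliary register. Write $v_z=\sqrt{t_z}\,e^{i\theta_z}$, and take the phases independent and
uniform. Let $P(v)$ be the acceptance probability and $\bar P(t)$ its average over the phases.

Fix an integer $L\ge0$. Each row $i\ge1$ independently receives a level $l\in\{0,\dots,L\}$. Level
$l\ge1$ has probability $\pi_l=m^{-l}/(100L)$, and level $0$ has the remaining probability
$\pi_0\ge0.99$. Let $u_z$ be independent and uniform on $[-1,1]$, let $0\le\sigma\le1/10$, and put
$c_0=1/400$. A cell in a row of level $l$ has
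\[
t_z=t_z(l)=\begin{cases}c_0(1+\sigma u_z)/D,&l=0,\\ c_0m^l/D,&l\ge1.\end{cases}
\]
For $\sigma=0$ the resulting distribution $p$ is the product of $p_I$ and the uniform distribution.

Now let $\sigma>0$, and group the columns into $\lfloor m/2\rfloor$ disjoint pairs $(j,j')$. A pair
of cells $(i,j),(i,j')$ is good if row $i$ has level $0$ and $|u_{ij}-u_{ij'}|\ge1/100$. Each pair
is good with probability at least $0.98$, and $\E\|v\|^2\le2c_0$. With probability at least $0.95$,
at least half of the pairs are good and $\|v\|^2\le1/2$. In that event $p_I(0)\ge1/9$ and
$\sum_{i}\sum_{(j,j')}|p_{ij}-p_{ij'}|=\Omega(\sigma)$.

Let $q=p_I\times b$ for any distribution $b$ on the columns. Row $0$ of $p$ is uniform, so
$\sum_{(j,j')}|b_j-b_{j'}|\le9\|p-q\|_1$. Consequently
\[
\sum_i\sum_{(j,j')}|p_{ij}-p_{ij'}|\le10\|p-q\|_1 .
\]
For $\epsilon\le\epsilon_0$ we can therefore choose $\sigma=\Theta(\epsilon)$ so that, with
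probability at least $0.95$, $p$ is $\epsilon$-far from every such $q$. The function
$f(\sigma)=\E\bar P$ then drops by at least $1/4$ between $0$ and this $\sigma$.

For $u$ uniform on $[-1,1]$, integration by parts gives $\E[u\phi(u)]=\E[\frac12(1-u^2)\phi'(u)]$.
Let $\one_z$ indicate that the row of $z$ has level $0$. We obtain $f'(\sigma)=\sigma\E_u\mathcal L$,
where
\[
\mathcal L=\E\sum_z\kappa_z\one_z\,t_z^2\,\frac{\partial^2\bar P}{\partial t_z^2},\qquad
\kappa_z=\frac{1-u_z^2}{2(1+\sigma u_z)^2}\in[0,1],
\]
and the expectation in $\mathcal L$ is over the levels. Hence
\begin{equation}\label{eq:need}
\epsilon^2\sup_{\sigma,u}|\mathcal L|=\Omega(1).
\end{equation}
From now on $\sigma$ and $u$ are fixed.

\subsection{Second derivatives of the acceptance probability}
After deferring measurements and absorbing fixed unitaries, every query has the form $U_s=2R_s-1$
with $R_s=(1+iH\otimes Z_s)^{-1}$. Here $Z_s$ is diagonal with entries in $\{0,\pm1\}$, which covers
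inverse and controlled queries. Running the tester forward and backward gives
\[
P=\langle\Omega,W_{2T}U_{2T}\cdots W_1U_1W_0\Omega\rangle .
\]
The vector $\Omega$ and the contractions $W_s$ do not depend on the input, and $W_{2T-s}=W_s^*$. With
$s^*=2T+1-s$ we have $Z_{s^*}=-Z_s$. Put
\[
\Psi_s=R_sW_{s-1}U_{s-1}\cdots U_1W_0\Omega ,
\]
so that $\|\Psi_s\|\le1$ at every $v$.

We view $\Psi_s$ as a vector-valued function of the levels and phases, with the $L^2$ inner product.
For each assignment of levels it is a trigonometric polynomial in the phases. All operators below
act on scalar functions of this kind and are extended coordinatewise. In particular, $v_z$ acts by
multiplication, and $J_z=-i\partial/\partial\theta_z$. For a family $X=(X_z)$ write
$\|XF\|^2=\sum_z\|X_zF\|^2$, and let $[B,v]$ denote the family $([B,v_z])_z$. With
$E_z=\ket z\bra o$, define
\[
\Phi(X)=\operatorname{Re}\Big(-4i\sum_{s=1}^{2T}\sum_z
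\langle\Psi_{s^*},(E_z\otimes Z_s)X_z\Psi_s\rangle\Big).
\]
The $E_z$ have orthogonal ranges, so
\begin{equation}\label{eq:phi}
|\Phi(X)|\le8T\max_s\|X\Psi_s\|.
\end{equation}

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item[(a)] $\mathcal L=\Phi(X^0)+O(T^2/D)$, where $X^0_z=\kappa_z\one_zv_zJ_z$.
\item[(b)] If $B^*=-B$ and $B1=0$, then $\Phi([B,v])=0$.
\item[(c)] If $N\ge0$ and $\|[N,v]F\|^2=O(A^2\|F\|^2+\langle F,NF\rangle)$ for all $F$, then
$\langle\Psi_s,N\Psi_s\rangle=O(\langle1,N1\rangle+AT+T^2)$ for all $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any derivative or commutator $\mathcal D$ satisfies
$\mathcal DR_s=-iR_s(\mathcal DH\otimes Z_s)R_s$.

(a) Let $\partial_z$ and $\bar\partial_z$ be the Wirtinger derivatives in $v_z$. Then
$\partial_zH=E_z$ and $\bar\partial_zH=E_z^*$. A second derivative inserts $E_z$ in two places.
Grouping the terms by the later place gives, at every $v$,
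\[
\partial_z^2P=-4i\sum_s\langle\Psi_{s^*},(E_z\otimes Z_s)\partial_z\Psi_s\rangle .
\]
The operator $v_z^2\partial_z^2$ commutes with averaging over the phases, and it acts on functions of
$t$ as $t_z^2\partial^2/\partial t_z^2$. Also $v_z\partial_z=J_z+\bar v_z\bar\partial_z$. Thus
$\mathcal L=\Phi(X^0)+\Phi(X^1)$ with $X^1_z=\kappa_z\one_zt_z\bar\partial_z$. We have
$\sum_z\|E_z^*y\|^2\le\|y\|^2$ for every vector $y$. The product rule and the triangle inequality
therefore give $(\sum_z\|\bar\partial_z\Psi_s\|^2)^{1/2}\le4T$ at every $v$. Since
$\one_zt_z=O(1/D)$, the claim follows from \eqref{eq:phi}.

(b) The operator $B$ commutes with every $W_s$, and $B\Omega=B^*\Omega=0$. Its commutator with the
product that defines $P$ has expectation zero, so
\[
0=-2i\sum_s\langle\Psi_{s^*},([B,H]\otimes Z_s)\Psi_s\rangle .
\]
Here $[B,H]=K+K^*$ with $K=\sum_zE_z[B,v_z]$. Exchanging $s$ and $s^*$ shows that the contribution of
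$K^*$ is the complex conjugate of that of $K$. The right-hand side is therefore $\Phi([B,v])$.

(c) The states just before and just after query $s$ are $(1\pm iH\otimes Z_s)\Psi_s$. Their values of
the quadratic form of $N$ differ by at most
\[
2|\langle\Psi_s,[N,H\otimes Z_s]\Psi_s\rangle|\le4\|[N,v]\Psi_s\|.
\]
The vector $\Psi_s$ is the average of these two states, and the $W_s$ do not increase the form. The
maximum $\Lambda$ of the form along the computation thus bounds $\langle\Psi_s,N\Psi_s\rangle$ and
satisfies $\Lambda\le\langle1,N1\rangle+O(T\sqrt{A^2+\Lambda})$. This proves the claim.
\end{proof}

\subsection{The first term}
Take $L=0$ and $N=D\sum_zJ_z^2$. Then $[N,v_z]=Dv_z(2J_z+1)$ and $t_z=O(1/D)$, so
Lemma~\ref{lem:calculus}(c) applies with $A=D$. It gives $\sum_z\|J_z\Psi_s\|^2=O(T+T^2/D)$. By part
(a) and \eqref{eq:phi},
\[
|\mathcal L|=O(T^{3/2}/\sqrt D+T^2/D).
\]
With \eqref{eq:need} we get $T=\Omega(\min\{D^{1/3}/\epsilon^{4/3},\sqrt D/\epsilon\})$.

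\subsection{The second term}
Let $L\ge1$. We first define operators on the variables of one row. Let $F_{\bk}(l)$, for
$\bk\in\mathbb Z^m$, be the Fourier coefficients of $F$ in the $m$ phases of that row at level $l$.
Multiplication by $v_z$ sends mode $\bk$ to mode $\bk'=\bk+e_z$ with the factor $\sqrt{t_z(l)}$. The
ratio $\varrho_z(l)=t_z(l)/t_z(l+1)$ lies in $[0.9/m,1.1/m]$ and equals $1/m$ for $l\ge1$. Put
\[
r_{\bk}(l)=\prod_z\varrho_z(l)^{k_z/2}\quad\text{if $\bk\ge0$ and $0\le l<L$},
\]
and $r_{\bk}(l)=0$ otherwise. Functions of the level are zero outside $\{0,\dots,L\}$. Call $\bk$
\emph{simple} if its entries lie in $\{0,1\}$. Define
\begin{gather*}
(\nabla F)_{\bk}(l)=F_{\bk}(l)-r_{\bk}(l)F_{\bk}(l+1),\qquad
\omega_{\bk}=\frac1{m^2}+\frac{\|\bk\|_2^2}{m}+\one\{\bk\text{ is not simple}\},\\
\|g\|_*^2=\sum_lm^{-2l}\|g(l)\|^2,\qquad
\mathcal E(F)=\sum_{\bk}\omega_{\bk}\|(\nabla F)_{\bk}\|_*^2 .
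\end{gather*}
Let $\mathcal N\ge0$ be the operator with quadratic form $\mathcal E$. Next put
$C_{\bk}=\sum_z\kappa_zk_z(k_z-1)/2$ and $\gamma_l=\prod_{0\le l'<l}r_{\bk}(l')$, with $\gamma_0=1$ and
$\gamma_{-1}=0$. Define $B$ and $\mathcal M$ by
\begin{align*}
\pi_l(BF)_{\bk}(l)&=\pi_0C_{\bk}\gamma_l\big(\gamma_{l-1}F_{\bk}(l-1)-\gamma_{l+1}F_{\bk}(l+1)\big),\\
(\mathcal MF)_{\bk}(l)&=(BF)_{\bk}(l)+\one\{l=0\}\,C_{\bk}F_{\bk}(l).
\end{align*}
The operator $B$ is skew-adjoint and $B1=0$. Since $C_{\bk'}-C_{\bk}=\kappa_zk_z$, we also have
\begin{equation}\label{eq:cancel}
[\mathcal M-B,v_z]=X^0_z
\end{equation}
for every cell $z$ of the row.

\begin{lemma}\label{lem:row}
For $X\in\{\mathcal N,\mathcal M\}$ and every $F$, the sum over the cells of the row satisfies
$\sum_z\|[X,v_z]F\|^2=O(L/n)\,\mathcal E(F)$.
\end{lemma}

\begin{proof}
Let $\avg_z$ denote the average over the $m$ cells. We first record three facts:
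\begin{equation}\label{eq:omega}
\avg_z(\omega_{\bk'}-\omega_{\bk})^2=O(\omega_{\bk}),\qquad
\avg_z\omega_{\bk'}=O(m\omega_{\bk}),\qquad
m^2\omega_{\bk}r_{\bk}(l)^2=O(1).
\end{equation}
For the first, the middle term of $\omega$ changes by $(2k_z+1)/m$. If $\bk$ is simple, the indicator
changes for a fraction $\|\bk\|_2^2/m$ of the cells. If $\bk$ is not simple, then $\omega_{\bk}\ge1$.
The second fact follows from the first and $\omega_{\bk}\ge m^{-2}$. For the third we may assume
$\bk\ge0$, with entries summing to $k$. Then $r_{\bk}^2\le(1.1/m)^k$, while $\omega_{\bk}$ is $m^{-2}$
for $k=0$, at most $2/m$ for $k=1$, and $O(k^2)$ for $k\ge2$.

Fix $\bk$ and write $g=(\nabla F)_{\bk}$. Both operators have the form
\[
\pi_l(XF)_{\bk}(l)=m^{-2l}\big(a_{\bk}(l)\,g(l)+m\,b_{\bk}(l)\,g(l-1)\big).
\]
For $\mathcal N$ the coefficients are $a_{\bk}(l)=\omega_{\bk}$ and
$b_{\bk}(l)=-m\omega_{\bk}r_{\bk}(l-1)$. For $\mathcal M$, the identity
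$\gamma_lg(l)=\gamma_lF_{\bk}(l)-\gamma_{l+1}F_{\bk}(l+1)$ gives
\[
a_{\bk}(l)=\pi_0C_{\bk}(m^l\gamma_l)^2,\qquad
b_{\bk}(l)=\pi_0C_{\bk}(m^l\gamma_l)(m^{l-1}\gamma_{l-1}).
\]
We claim that in both cases
\begin{equation}\label{eq:coeff}
\avg_z\max_l|a_{\bk'}(l)-a_{\bk}(l)|^2=O(\omega_{\bk}),\qquad
b_{\bk}(l)^2=O(\omega_{\bk}),\qquad
\big(m\,a_{\bk}(l)r_{\bk}(l)\big)^2=O(\omega_{\bk}).
\end{equation}
For $\mathcal N$ this follows from \eqref{eq:omega}. For $\mathcal M$, the coefficients vanish on simple
modes. On modes with a negative entry, only $a_{\bk}(0)$ can be nonzero. Any other mode is
nonnegative with sum $k\ge2$. It has $\omega_{\bk}\ge1$, $r_{\bk}(l)\le1/m$ for $l\ge1$, and
$(1+C_{\bk})\,m\,r_{\bk}(0)=O(1)$. So $a_{\bk}(l)$ and $b_{\bk}(l)$ are $O(1)$ for $l\ge1$, and the last
two bounds in \eqref{eq:coeff} follow. For the first bound, the difference at $l=0$ is
$\pi_0\kappa_zk_z$, whose mean square is at most $\|\bk\|_2^2/m$. At $l\ge1$ the difference is $O(1)$,
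and it vanishes unless $\bk$ or $\bk'$ is not simple. That happens for a fraction at most
$\omega_{\bk}$ of the cells.

We now compute the commutator. If $\bk\ge0$, or if $\bk'$ has a negative entry, then
$(\nabla v_zF)_{\bk'}(l)=\sqrt{t_z(l)}\,g(l)$. The only other possibility is that $k_z=-1$ is the sole
negative entry of $\bk$. Call such a cell $z$ \emph{exceptional}. There is at most one, and for it
$g=F_{\bk}$ and
\[
(\nabla v_zF)_{\bk'}(l)=\sqrt{t_z(l)}\,\big(g(l)-r_{\bk'}(l)\varrho_z(l)^{-1/2}g(l+1)\big).
\]
Hence $([X,v_z]F)_{\bk'}(l)=\sqrt{t_z(l)}\,m^{-2l}y_z(l)/\pi_l$, where
\begin{align*}
y_z(l)={}&\big(a_{\bk'}(l)-a_{\bk}(l)\big)g(l)
+m\big(b_{\bk'}(l)\varrho_z(l-1)^{1/2}-b_{\bk}(l)\big)g(l-1)\\
&-\one\{z\text{ exceptional}\}\Big(a_{\bk'}(l)r_{\bk'}(l)\varrho_z(l)^{-1/2}g(l+1)
+m\,b_{\bk'}(l)r_{\bk'}(l-1)g(l)\Big).
\end{align*}
Note that $\|m\,g(\cdot-1)\|_*\le\|g\|_*$ and $\|g(\cdot+1)\|_*\le m\|g\|_*$. By \eqref{eq:coeff} and
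\eqref{eq:omega}, the first line has mean squared norm
$O(\omega_{\bk}+\avg_z\omega_{\bk'}/m)\|g\|_*^2=O(\omega_{\bk})\|g\|_*^2$. For the exceptional cell,
the second line has squared norm $O(m\omega_{\bk'}+1)\|g\|_*^2$. This cell has weight $1/m$ in the
average, and it satisfies $\omega_{\bk'}\le\omega_{\bk}$ and $\omega_{\bk}\ge1$. Therefore
\[
\avg_z\|y_z\|_*^2=O(\omega_{\bk})\|g\|_*^2 .
\]
Finally, $t_z(l)/\pi_l=O(Lm^{2l}/D)$. Mode $\bk$ thus contributes $O(L/D)\sum_z\|y_z\|_*^2$ to the sum in
the lemma, which is $O(L/n)\,\omega_{\bk}\|g\|_*^2$. For a fixed $z$, distinct modes have orthogonal
images, so we may sum over $\bk$.
\end{proof}

Let $\mathcal N_i$, $B_i$, and $\mathcal M_i$ be these operators for row $i$. They commute with $v_z$
for cells in other rows. Put $N=(n/L)\sum_i\mathcal N_i$. By Lemma~\ref{lem:row},
\[
\|[N,v]F\|^2=O(\langle F,NF\rangle),\qquad
\Big\|\Big[\sum_i\mathcal M_i,v\Big]F\Big\|^2=O\big((L/n)^2\langle F,NF\rangle\big).
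\]
The function $\nabla1$ vanishes except at level $L$, so $\langle1,N1\rangle\le(n/m^{L+1})^2$.
Lemma~\ref{lem:calculus}(c) with $A=0$ gives
$\langle\Psi_s,N\Psi_s\rangle^{1/2}=O(T+n/m^{L+1})$. By \eqref{eq:cancel} and
Lemma~\ref{lem:calculus}(b), $\Phi(X^0)=\Phi([\sum_i\mathcal M_i,v])$. Part (a) and \eqref{eq:phi} now
give
\[
|\mathcal L|=O\Big(\frac{LT^2}{n}+\frac{LT}{m^{L+1}}\Big).
\]
Comparing with \eqref{eq:need}, we find
\[
T=\Omega\Big(\min\Big\{\frac{\sqrt{n/L}}{\epsilon},\frac{m^{L+1}}{L\epsilon^2}\Big\}\Big).
\]
Choose $L=\lceil\log_m(m+n\epsilon^2)\rceil$. Then $m^L\ge n\epsilon^2$ and $m^L\ge L$, so
$m^L\ge\epsilon\sqrt{nL}$ and the first entry is the minimum. This is the second term of $\Q$, and
Theorem~\ref{thm:main}(b) follows.

\section{More Than Two Labels}\label{sec:many}
\begin{proof}[Proof of Corollary~\ref{cor:many}]
Put $D=n_1\cdots n_k$. For the lower bound, treat the first label as the row and all the others as
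the column. In Subsection~\ref{sub:hard}, the instances with $\sigma=0$ are products of all $k$
marginals. The far instances are far from every $p_I\times b$, and so from the product of their
marginals. Section~\ref{sec:lower} did not assume $m\le n$, so its bound applies.

For the upper bound, divide the labels into two groups $A$ and $B$. If $n_1\ge D^{1/3}$, take
$A=\{1\}$. Otherwise add labels to $A$ until its domain size first reaches $D^{1/3}$. Each group is
then a single label or has domain size at most $D^{2/3}$. By the triangle inequality, it suffices to
test at accuracy $\epsilon/3$ whether $p=p_A\times p_B$, and whether each of $p_A$ and $p_B$ is a
product. A constant number of repetitions controls the error of the three tests.

Let $K(D,\epsilon)$ be the largest cost over domains of size at most $D$. Theorem~\ref{thm:main}(a)
gives
\[
K(D,\epsilon)\le C\big(\sqrt D/\epsilon+K(D^{2/3},\epsilon/3)\big)
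\]
for an absolute constant $C$. For bounded $D$ the number of labels is bounded and the cost is
$O(1/\epsilon)$. Induction gives $K(D,\epsilon)=O(\sqrt D/\epsilon)$. The tests inside the two groups
therefore cost $O(D^{1/3}/\epsilon)$, which is within the first term of $\Q$. If $n_1\ge\sqrt D$, the
test between the groups costs $O(\Q(n_1,D/n_1,\epsilon))$. Otherwise both groups have size at most
$D^{2/3}$, and that test is also within the first term.
\end{proof}

\end{document}
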